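\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\dd}{{\rm d}}
\newcommand{\CC}{{\mathbb C}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Symplectic geometry of projectors and the logarithm of the determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The purpose of this note is to give a short and complete proof of the theorem of Bondal and Zhdanovskiy that the cotangent bundle of the variety of complete systems of orthogonal rank 1 projectors is an open symplectic subvariety of a product of coadjoint orbits. When each projector is written as a column times a row, their embedding becomes the translation by the closed form $\dd\log\det g$. The same coordinates give their potential for algebraically unbiased systems and their isotropy theorem for incomplete systems.
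\end{abstract}

\section{Introduction}

Pairs of mutually unbiased bases have an algebraic counterpart: two decompositions $1=\sum p_i=\sum q_j$ of the identity operator on $\CC^n$ into orthogonal rank 1 projectors, such that all the traces $\Tr (p_iq_j)$ equal $\frac1n$.

In \cite{BZh}, Bondal and Zhdanovskiy turned the search for such pairs into a problem of Lagrangian intersection in the variety $Y$ of all $n$-tuples of rank 1 projectors. One Lagrangian is the locus $X$ of orthogonal tuples, and the other is cut out by the conditions on traces. Their main theorem \cite[Theorem 7]{BZh} says that an explicit map $\phi:\Omega^1X\to Y$ is an open symplectic embedding. This is what leads them to describe unbiased pairs as critical points of a potential. The proof given there is a direct substitution into the cubic expression $\sum\Tr (r_i\,\dd r_i\,\dd r_i)$. The authors call this calculation tedious, omit it, and ask for a conceptual reason for its outcome. We know of no other written proof of the theorem.

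The closest result we know concerns compact orbits. Bykov and Kuzovchikov identify the complement of the determinant divisor in a product of Grassmannians with an open part of the real cotangent bundle of a flag manifold (see \cite[Proposition 3]{BK} and the reference given there). They collect frames of the subspaces into one square matrix and write the symplectic form as a single trace, as we do below. They then apply the polar decomposition, and remove a remaining term by a separate result, that the flag manifold is Lagrangian. Their map involves a matrix square root and is different from $\phi$.

In this note we show that the substitution can be avoided. If a covector on $X$ is given by a pair of matrices $(g,A)$, then the $i$-th component of its image under $\phi$ is the $i$-th column of $g$ times the $i$-th row of
$$
h=g^{-1}+A.
$$
This makes the inverse map visible. It also shows that the form on $Y$ pulls back to the differential of
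$$
\Tr (h\,\dd g)=\Tr (A\,\dd g)+\dd\log\det g,
$$
which is the Liouville form plus a closed form. The proof uses the Leibniz rule and the formula for the derivative of a determinant. It requires no theorem on symplectic reduction, and the fact that $X$ is Lagrangian is a consequence rather than an input.

The two ingredients are known. The presentation of the orbit of rank 1 projectors as a reduction of $V\times V^*$ is standard, and is recalled by Bondal and Zhdanovskiy in \cite[Section 2.3]{BZh1}; we prove the one identity that we need. Translation by a 1-form is the classical momentum shift for cotangent bundles (cf.\ \cite[Section 4.3]{AM}, \cite{Ku}). Our contribution is the observation that $\phi$ is such a shift.

We also recover, in a few lines each, the description by critical points \cite[Proposition 8]{BZh} and the other theorem of that paper, on incomplete systems of projectors \cite[Theorem 5]{BZh}.

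\section{Systems of projectors and two symplectic varieties}

Here we fix notation and recall from \cite{BZh} the objects that enter the theorem.

\subsection{The product of coadjoint orbits}

Let $V=\CC^n$ be the space of columns, $e_1,\dots,e_n$ its standard basis, and $q_i=e_ie_i^t$ the coordinate projectors. Put $G={\bf GL}(n)$, and let $T\subset G$ be the diagonal torus. Matrices of differential forms are multiplied using the exterior product of their entries.

The projectors $r$ of a given rank make up a coadjoint orbit of $G$, with Kirillov--Kostant form $\Tr (r\,\dd r\,\dd r)$ in the normalization of \cite{BZh}. Let $Y$ be the product of $n$ copies of the orbit of rank 1 projectors, with the form
$$
\omega_Y=\sum_{i=1}^n\Tr (r_i\,\dd r_i\,\dd r_i).
$$
The tuples $(r_1,\dots,r_n)$ whose images span $V$ form a Zariski open subset $U\subset Y$. It contains the variety $X$ of {\em complete systems of orthogonal projectors}, i.e.\ of tuples $(p_1,\dots,p_n)$ with $p_ip_j=0$ for $i\ne j$. Such a system is a decomposition of $V$ into $n$ lines. Thus $p_i=gq_ig^{-1}$ for some $g\in G$, and $X=G/T$.

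\subsection{The cotangent bundle and the map $\phi$}

A covector at $g\in G$ is $\Tr (A\,\dd g)$ for a unique matrix $A$. It comes from $X$ exactly when it vanishes on the vectors $gq_i$, which span the tangent space to $gT$. Hence the total space of the cotangent bundle of $X$ is
$$
\Omega^1X=Z/T,\qquad Z=\{(g,A)\in G\times{\rm Mat}_{n\times n}\ |\ \diag (Ag)=0\},
$$
where $t\in T$ takes $(g,A)$ to $(gt^{-1},tA)$. By definition, the Liouville form lifts to $\Tr (A\,\dd g)$ on $Z$, so its differential $\omega_X$ lifts to $\Tr (\dd A\,\dd g)$. The map $Z\to\Omega^1X$ is a surjective submersion, being the pull-back of $G\to X$. Therefore an equality of forms on $\Omega^1X$ may be checked on $Z$.

The map of Bondal and Zhdanovskiy is given by
\begin{equation}\label{phi}
\phi(g,A)=(r_1,\dots,r_n),\qquad r_i=gq_ig^{-1}(1+gA).
\end{equation}
That it is well defined will be part of the proof.

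\section{Columns, rows and the symplectic embedding}

Here we prove the main theorem.

\subsection{The form of a factorized projector}

The embedding theorem needs only the case $k=1$ of the following identity.

\begin{Lemma}\label{factor}
Let $v$ and $w$ be matrices of regular functions, of sizes $n\times k$ and $k\times n$, such that $wv=1$. Then the projector $r=vw$ satisfies
$$
\Tr (r\,\dd r\,\dd r)=\Tr (\dd w\,\dd v).
$$
\end{Lemma}
\begin{proof}
Differentiating $wr=w$ and $rv=v$ gives $w\,\dd r=(\dd w)(1-r)$ and $(\dd r)v=(1-r)\,\dd v$. Put $\alpha=w\,\dd v=-(\dd w)v$. Then
$$
\Tr (r\,\dd r\,\dd r)=\Tr \big(w\,\dd r\,(\dd r)v\big)=\Tr \big((\dd w)(1-vw)\,\dd v\big)=\Tr (\dd w\,\dd v)+\Tr (\alpha\alpha),
$$
and $\Tr (\alpha\alpha)=\sum_{a,b}\alpha_{ab}\wedge\alpha_{ba}=0$ by skew-symmetry.
\end{proof}

\subsection{The embedding}

\begin{Theorem}\label{main}
Formula (\ref{phi}) defines an isomorphism of algebraic varieties $\phi:\Omega^1X\to U$, and $\phi^*\omega_Y=\omega_X$. In particular, $\phi$ is an open symplectic embedding of $\Omega^1X$ into $Y$.
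\end{Theorem}
\begin{proof}
Replace the coordinate $A$ by $h=g^{-1}+A$. Let $v_i$ be the $i$-th column of $g$ and $w_i$ the $i$-th row of $h$. Since $hg=1+Ag$, the equations of $Z$ and formula (\ref{phi}) become
\begin{equation}\label{vw}
w_iv_i=1,\qquad r_i=gq_ih=v_iw_i,
\end{equation}
and $T$ acts by $(v_i,w_i)\mapsto(t_i^{-1}v_i,t_iw_i)$.

The rank 1 projectors are precisely the products $vw$ of a column and a row with $wv=1$, and the factors are unique up to such a rescaling. The matrix $g$ is invertible exactly when the images $\CC v_i$ of the $r_i$ span $V$. So $\phi$ is a well-defined bijective morphism from $Z/T$ to $U$. Its inverse is regular: near any point of $U$, take for $v_i$ a column of $r_i$ that does not vanish there, and then $h=g^{-1}\sum r_i$.

Finally, by Lemma \ref{factor}, the lift of $\phi^*\omega_Y$ to $Z$ is
$$
\sum_i\dd w_i\,\dd v_i=\Tr (\dd h\,\dd g)=\Tr (\dd A\,\dd g)+\dd\Tr (g^{-1}\dd g).
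$$
The last term vanishes, because $\Tr (g^{-1}\dd g)=\dd\log\det g$ is closed.
\end{proof}

On the zero section $A=0$, the map $\phi$ is the inclusion $X\subset Y$. Hence $X$ is Lagrangian in $Y$.

\medskip

{\bf Remark.} The proof answers the question raised after Theorem 7 in \cite{BZh}. The varieties $\Omega^1X$ and $U$ are reductions of the same cotangent bundle $\Omega^1G$ by $T$, at the levels $(0,\dots,0)$ and $(1,\dots,1)$ of the moment map. The second level is the weight of a character of $T$ which extends to $G$, namely the determinant. So translation by the closed invariant form $\dd\log\det g$ is a symplectic automorphism of $\Omega^1G$ that commutes with $T$ and takes the first level to the second. The induced map of reductions is $\phi$.

\section{The potential and incomplete systems}

Here we apply the same factorization to the equations of unbiasedness
\begin{equation}\label{unb}
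\Tr (r_iq_j)=\lambda_{ij}.
\end{equation}
The weights $\lambda_{ij}$ are nonzero constants, equal to $\frac1n$ in the original problem. We assume that $\sum_j\lambda_{ij}=1$ for each $i$, since otherwise there are no solutions in rank 1 projectors.

\subsection{Critical points of the potential}

Let $F_\Lambda\subset Y$ be the subvariety defined by (\ref{unb}), and let $X^\circ\subset X$ be the open set where all entries of $g$ are nonzero. Consider the multi-valued function
$$
F=\sum_{i,j}\lambda_{ij}\log g_{ji}-\log\det g.
$$
Its differential is $T$-invariant and takes the value $\sum_j\lambda_{ij}-1=0$ on the vector $gq_i$. Hence $\dd F$ is a regular 1-form on $X^\circ$.

\begin{Proposition}
The subvariety $\phi^{-1}(F_\Lambda)$ is the graph of $\dd F$ over $X^\circ$. Consequently, the complete systems of orthogonal projectors that satisfy (\ref{unb}) are exactly the critical points of $F$ on $X^\circ$.
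\end{Proposition}
\begin{proof}
By (\ref{vw}), $\Tr (r_iq_j)=h_{ij}g_{ji}$. So (\ref{unb}) says that all $g_{ji}$ are nonzero and $h_{ij}=\lambda_{ij}/g_{ji}$. The latter condition means that the covector $\Tr (A\,\dd g)=\Tr (h\,\dd g)-\dd\log\det g$ equals $\dd F$. For the second claim, intersect with the zero section.
\end{proof}

\subsection{Incomplete systems and the isotropic image}

Now let $i$ run from $1$ to $k$, where $k\le n$. Let $R_B$ be the space of $k$-tuples $(p_i)$ of pairwise orthogonal rank 1 projectors with $\Tr (p_iq_j)=\lambda_{ij}$. Let $R_A$ be the space of rank $k$ projectors $P$ with diagonal entries $P_{jj}=\sum_i\lambda_{ij}$. The torus $T$ acts on both by conjugation. The affine quotients ${\cal M}_B$ and ${\cal M}_A$ are the moduli spaces of representations of \cite[Sections 3.1, 3.2]{BZh}, written in a basis that diagonalizes the $q_j$.

An open subset of ${\cal M}_A$ carries the reduced symplectic form $\omega_A$, which by definition lifts to the form $\Tr (P\,\dd P\,\dd P)$ on $R_A$. The formula $P=\sum p_i$ induces a morphism $\Psi:{\cal M}_B\to{\cal M}_A$.

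\begin{Theorem}
The form $\Psi^*\omega_A$ vanishes on its whole domain of definition.
\end{Theorem}
\begin{proof}
On $R_B$, let $v$ be the matrix with columns $v_i=\lambda_{i1}^{-1}p_ie_1$, and $w$ the matrix with rows $w_i=e_1^tp_i$. Then $wv=1$ by orthogonality, and $v_iw_i=\lambda_{i1}^{-1}p_iq_1p_i=p_i$. Hence $P=vw$ and $w_{ij}v_{ji}=\lambda_{ij}$. Lemma \ref{factor} gives
$$
\Tr (P\,\dd P\,\dd P)=\sum_{i,j}\dd\Big(\frac{\lambda_{ij}}{v_{ji}}\Big)\wedge\dd v_{ji}=0.
$$
Thus $\Psi^*\omega_A$ lifts to zero on $R_B$, and it suffices to find a section of $R_B\to{\cal M}_B$. Scalars act trivially on $R_B$. All coordinates of $v_1$ are invertible, so the line $\CC v_1$ defines an equivariant map $R_B\to T/\CC^*$. Therefore $R_B$ is the product of $T/\CC^*$ and a fibre of this map, and that fibre maps isomorphically onto ${\cal M}_B$.
\end{proof}

\end{document}
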